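# A short proof of the existence of locator polynomials for affine-variety codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-dimensional general error locator polynomials recover the error locations of an affine-variety code from the syndrome, one coordinate at a time and without parasite solutions. Marcolla, Orsini and Sala showed that they exist for every code of distance at least 3, and that they lie in a Gröbner basis of a "stuffed" decoding ideal. We give a short proof. We list the extensions of each point with repetitions, interpolate the lists and multiply the resulting linear factors. This yields the locators, a stuffed ideal and its reduced Gröbner basis. The same products give their structure theorem for radical ideals. We also correct their auxiliary claim that the decoding ideal is strongly multi-stratified, which fails when two or more errors are corrected.

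## 1. Introduction

Fitzgerald and Lax [6] showed that every linear code is an affine-variety code, and decoded such codes with Gröbner bases. For cyclic codes, Orsini and Sala [12] found a single polynomial whose specialization at any correctable syndrome locates the errors. Giorgetti and Sala [8] extended this to a larger class of codes.

Marcolla, Orsini and Sala [10] treated all affine-variety codes, using one locator for each coordinate. Their main theorem is the last one in Section 7 of [10] (we refer to the arXiv text throughout). Its proof has three stages. They show that a decoding ideal is stratified in a suitable sense. They then follow the leading terms of its Gröbner basis through nested inductions on the Buchberger–Möller algorithm. Finally they remove parasite roots by raising the multiplicities of the true ones, one Hasse derivative at a time, a process they call *stuffing*.

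We keep their idea of raising multiplicities, but we write the polynomials down first and let them generate the ideal. Their leading terms are pairwise coprime, so there is no Gröbner basis computation to analyse. None of the three stages is needed, and we use no result of [10].

The ingredients have earlier sources. Chang and Lee [3] and Chang, Lee and Feng [4] obtained locators for cyclic codes by interpolation. There a location has one coordinate, and no decoding ideal is involved. Triangular Gröbner bases are routinely built by interpolation when all fibres have the same size, see e.g. [1]. Lederer [9] interpolates fibre by fibre. In his introduction he considers a repeated root and rejects it, because he wants a radical ideal. Products of interpolated linear factors appear in the "Axis of Evil" theorem of Marinari and Mora [11], see also Ceria [2]. The link between fibre sizes and Gröbner bases goes back at least to Gao, Rodrigues and Stroomer [7]. What we add is the observation that these tools prove the theorem of [10] directly.

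The rest of the paper is arranged as follows.

- Section 2 fixes the notation and describes the decoding ideal and the locators.
- Section 3 contains the interpolation lemma (Lemma 3.1). As a by-product we recover the structure result to which Section 5 of [10] is devoted.
- Section 4 constructs stuffed ideals (Theorem 4.2).
- Section 5 proves the main result (Theorem 5.1), which rests only on Lemmas 2.1 and 3.1 and Theorem 4.2. The theorem in [10] also asserts that the ideal is strongly multi-stratified. That clause is false as soon as two errors are corrected. Proposition 5.3 shows this and proves the correct statement.
- Section 6 gives examples, and Section 7 some closing comments.

## 2. Preliminaries

Let $\mathbb K$ be a field. Varieties $\mathcal V(H)$ and roots of polynomials are taken over its algebraic closure, and $\mathcal I(U)$ is the vanishing ideal of a set $U$. We write $\mathbf T(f)$ for the leading term of $f$, $\mathbf T(H)$ for the set of leading terms of an ideal $H$, and $\mathrm{GB}(H)$ for its reduced Gröbner basis. We use the following textbook facts [5].

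- **(G1)** The leading terms of $\mathrm{GB}(H)$ are the elements of $\mathbf T(H)$ that are minimal for divisibility. If $H$ is proper and zero-dimensional, then for each variable exactly one of them is a power of that variable. Nested ideals with the same leading terms are equal.
- **(G2)** If $G$ is a Gröbner basis and $\mathbf T(g)$ is coprime to all its leading terms, then $G\cup\{g\}$ is a Gröbner basis of the ideal it generates.
- **(G3)** For a block order with $X<Y$ we have $\mathrm{GB}(H)\cap\mathbb K[X]=\mathrm{GB}(H\cap \mathbb K[X])$, whatever the order on $Y$. If $H$ is zero-dimensional, $\mathcal V(H\cap\mathbb K[X])$ is the projection of $\mathcal V(H)$.

We also use interpolation: every $\mathbb K$-valued function on a finite subset of $\mathbb K^N$ is the restriction of a polynomial.

### 2.1 Affine-variety codes and the decoding ideal

Let $I\subset\mathbb F_q[x_1,\dots,x_m]$ be an ideal containing all $x_i^q-x_i$, with $\mathcal V(I)=\{P_1,\dots,P_n\}$. Let the polynomials $b_1,\dots,b_r$ represent a basis of a subspace $L$ of the quotient ring. The code $C=C^\perp(I,L)$ has parity-check matrix $(b_\rho(P_l))_{\rho,l}$. We assume that its distance is $d\ge3$, and put $t=\lfloor (d-1)/2\rfloor$.

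Fix a *ghost point* $P_0=(p_1,\dots,p_m)\in\mathbb F_q^m\setminus\mathcal V(I)$ and put $Z=\mathcal V(I)\cup\{P_0\}$. (If $\mathcal V(I)=\mathbb F_q^m$, first add a coordinate that vanishes on $\mathcal V(I)$.)

A syndrome $\mathbf s$ is *correctable* if it comes from an error of weight $\mu\le t$. This error is unique, since $2t<d$. We let $\Lambda(\mathbf s)$ be the multiset formed by its $\mu$ locations and $t-\mu$ copies of $P_0$.

Take variables $S=(s_1,\dots,s_r)$, $X_j=(x_{j,1},\dots,x_{j,m})$ for $1\le j\le t$, and $E=(e_1,\dots,e_t)$. The polynomial
$$\chi(X,Y)=\prod_{i=1}^m\bigl(1-(x_i-y_i)^{q-1}\bigr)$$
is $1$ on pairs of equal points of $\mathbb F_q^m$, and $0$ on all other pairs. The *decoding ideal* $J_*=J_*^{C,t}$ of [10] is generated by
$$\sum_{j=1}^t e_jb_\rho(X_j)-s_\rho,\qquad e_j^q-e_j,\qquad f(X_j)\ \ (f\in\mathcal I(Z)),$$
$$(e_j^{q-1}-1)(x_{j,i}-p_i),\qquad e_j\,\chi(X_j,P_0),\qquad e_je_l\,\chi(X_j,X_l)\ \ (j<l).$$
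The term order is a block order with $S<X_t<\dots<X_1<E$. It is arbitrary on $S$ and on $E$, and lexicographic with $x_{j,1}<\dots<x_{j,m}$ on each $X_j$.

**Lemma 2.1.** *The ideal $J_*$ is the vanishing ideal of a finite set of $\mathbb F_q$-rational points. Forgetting the $E$ coordinates, these points are the tuples $(\mathbf s,A_t,\dots,A_1)$ with $\mathbf s$ correctable and $(A_t,\dots,A_1)$ an ordering of $\Lambda(\mathbf s)$.*

*Proof.* The ideal contains $v^q-v$ for every variable $v$ in $X_j$ or $E$. The same holds for $v=s_\rho$, which is congruent to a polynomial over $\mathbb F_q$ in those variables. So the quotient ring is a finite product of copies of $\mathbb F_q$, which gives the first claim.

The generators say that $A_j\in Z$ and $e_j\in\mathbb F_q$, that $e_j=0$ exactly when $A_j=P_0$, and that the other $A_j$ are distinct. They also say that $\mathbf s$ is the syndrome of the error with value $e_j$ at each $A_j\neq P_0$. This is the second claim. ∎

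### 2.2 Locator polynomials

For $A\in\mathbb F_q^m$, let $\hat\pi_i(A)$ be its $i$-th coordinate and $A^{(i)}$ the vector of its first $i$ coordinates. Put $t_i=\min\{t,|\hat\pi_i(Z)|\}$.

**Definition 2.2** ([10]). Polynomials $\mathcal L_i\in\mathbb F_q[S,x_1,\dots,x_i]$, $1\le i\le m$, form a set of **multi-dimensional general error locator polynomials** (briefly, *locators*) for $C$ if:

1. $\mathcal L_i$ is monic of degree $t_i$ in $x_i$;
2. for every correctable $\mathbf s$ and every $A\in\Lambda(\mathbf s)$, the set of roots of $\mathcal L_i(\mathbf s,A^{(i-1)},x_i)$ is
$$\{\hat\pi_i(B)\mid B\in\Lambda(\mathbf s),\ B^{(i-1)}=A^{(i-1)}\}.\tag{1}$$

The wording in [10] formally allows $A=P_0$ also when $\mu=t$. If $P_0^{(i-1)}$ is the truncation of an error location, this adds nothing. Otherwise it would ask a monic polynomial of positive degree to have no roots. That case never arises in decoding, and the proof in [10] does not consider it.

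## 3. Results on zero-dimensional ideals

In this section and the next, $V\subset\mathbb K^{r+M}$ is any finite non-empty set, and $R_k=\mathbb K[S,z_1,\dots,z_k]$ for $0\le k\le M$. We compare monomials by the exponent of $z_M$, then of $z_{M-1}$, and so on down to $z_1$, and finally by any term order on $S$.

Let $V_k$ be the projection of $V$ to the first $r+k$ coordinates. For $k\geq1$ and $Q\in V_{k-1}$ put
$$F(Q)=\{c\in\mathbb K\mid (Q,c)\in V_k\},\qquad \eta_k=\max_{Q\in V_{k-1}}|F(Q)|.$$
We call $F(Q)$ the *fibre* over $Q$ at *level* $k$. It is never empty. By (G3), if $\mathcal V(H)=V$ then $V_k=\mathcal V(H\cap R_k)$, so $\eta$ is the level function of [10].

**Lemma 3.1.** *For $1\le k\le M$ and $\delta\ge0$ there is $g_{k,\delta}\in R_k$, monic of degree $\delta$ in $z_k$, with the following property. For every $Q\in V_{k-1}$, all roots of $g_{k,\delta}(Q,z_k)$ lie in $F(Q)$, and they exhaust $F(Q)$ if $|F(Q)|\le\delta$.*

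*Proof.* Write each $F(Q)$ as a sequence $c_1(Q),c_2(Q),\dots$ by listing its elements once and then repeating the last one forever. By interpolation, choose $\lambda_h\in R_{k-1}$ with $\lambda_h(Q)=c_h(Q)$ for all $Q\in V_{k-1}$. Put
$$g_{k,\delta}=\prod_{h=1}^{\delta}(z_k-\lambda_h).\tag{2}$$
The roots at $Q$ are $c_1(Q),\dots,c_\delta(Q)$. ∎

Note that $\mathbf T(g_{k,\delta})=z_k^\delta$.

The next proposition is not needed for Theorem 5.1. We include it because it replaces the longest argument in [10]. We claim no novelty for its statement (compare [7, 11]).

**Proposition 3.2.** *Let $J=\mathcal I(V)$ and $G^k=\mathrm{GB}(J)\cap(R_k\setminus R_{k-1})$. The degrees in $z_k$ of the elements of $G^k$ are exactly the numbers $|F(Q)|$, $Q\in V_{k-1}$. Only one element has degree $\eta_k$, and its leading term is $z_k^{\eta_k}$.*

*Proof.* For $\delta\ge0$, let $N_\delta\subset R_{k-1}$ be the vanishing ideal of $\{Q\in V_{k-1}:|F(Q)|>\delta\}$. We claim that, for a monomial $\tau\in R_{k-1}$,
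$$\tau z_k^\delta\in\mathbf T(J)\iff\tau\in\mathbf T(N_\delta).$$
Suppose $f\in J$ has leading term $\tau z_k^\delta$. Then $f\in R_k$ has degree $\delta$ in $z_k$, and its coefficient $a$ of $z_k^\delta$ has $\mathbf T(a)=\tau$. If $|F(Q)|>\delta$, then $f(Q,z_k)$ has more than $\delta$ roots, so $a(Q)=0$. Hence $a\in N_\delta$. Conversely, if $a\in N_\delta$ then $a\,g_{k,\delta}$ vanishes on $V_k$ by Lemma 3.1. This proves the claim.

Let $\delta\ge1$. By the claim and (G1), $\tau z_k^\delta$ is a leading term of $G^k$ exactly when $\tau$ is minimal in $\mathbf T(N_\delta)$ and does not lie in $\mathbf T(N_{\delta-1})$. Since $N_{\delta-1}\subset N_\delta$, such a $\tau$ exists if and only if $N_{\delta-1}\ne N_\delta$. This happens if and only if some fibre has exactly $\delta$ elements. For $\delta=\eta_k$ we have $N_\delta=R_{k-1}$, so the only choice is $\tau=1$. ∎

An ideal with variety $V$ is **weakly stratified** in a given set of variables if, at each of their levels $k$, all of $1,\dots,\eta_k$ occur as fibre sizes. For a radical ideal of this kind, Proposition 3.2 says that the degrees in $G^k$ are exactly $1,\dots,\eta_k$. Together with its last sentence, this is the main proposition of Section 4 of [10]. The extra block of greatest variables allowed there is irrelevant by (G3).

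## 4. Stuffed ideals

Let $H\subset R_M$ be an ideal with $\mathcal V(H)=V$. By (G1), exactly one element of $\mathrm{GB}(H)$ has a power of $z_k$ as its leading term. We call it the *top polynomial* of $H$ at level $k$. It lies in $R_k$ and is monic in $z_k$. Its specialization at $Q\in V_{k-1}$ vanishes on $F(Q)$, and any further root is called a *parasite*.

**Definition 4.1** ([10]). The ideal $H$ is **stuffed** at level $k$ if its top polynomial at that level has degree $\eta_k$ in $z_k$ and has no parasite root at any $Q\in V_{k-1}$.

**Theorem 4.2.** *Choose integers $\delta_k\ge\eta_k$ for $1\le k\le M$, write $g_k=g_{k,\delta_k}$, and put*
$$\widetilde J=\langle\,\mathcal I(V_0),\ g_1,\dots,g_M\,\rangle .$$
*Then $\mathcal V(\widetilde J)=V$. At each level $k$, the top polynomial of $\widetilde J$ has degree $\delta_k$ in $z_k$ and has no parasite roots. In particular, if $\delta_k=\eta_k$ for all $k$, then $\widetilde J$ is stuffed at every level.*

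*Proof.* Let $G_k=\mathrm{GB}(\mathcal I(V_0))\cup\{g_1,\dots,g_k\}\subset R_k$. The zero set of $G_0$ is $V_0$. By Lemma 3.1, the roots of $g_k$ over $Q\in V_{k-1}$ are exactly the elements of $F(Q)$. By induction the zero set of $G_k$ is $V_k$, so $\mathcal V(\widetilde J)=V$.

The term $\mathbf T(g_k)=z_k^{\delta_k}$ is coprime to the leading terms of $G_{k-1}$. So every $G_k$ is a Gröbner basis by (G2).

View $g_k$ as a polynomial in $z_k$, and replace each non-leading coefficient by its remainder on division by $G_{k-1}$. The result $\tilde g_k$ lies in $\widetilde J$ and has leading term $z_k^{\delta_k}$. None of its other terms is divisible by a leading term of $G_M$. Therefore
$$\mathrm{GB}(\widetilde J)=G_0\cup\{\tilde g_1,\dots,\tilde g_M\}.$$
Since $G_{k-1}$ vanishes on $V_{k-1}$, we have $\tilde g_k(Q,z_k)=g_k(Q,z_k)$ for every $Q\in V_{k-1}$. So $\tilde g_k$ has no parasite roots. ∎

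## 5. Multi-dimensional general error locator polynomials

From now on $\mathbb K=\mathbb F_q$, $V=\mathcal V(J_*)$, and
$$(z_1,\dots,z_M)=(x_{t,1},\dots,x_{t,m},\ \dots,\ x_{1,1},\dots,x_{1,m},\ e_1,\dots,e_t).$$
By (G3), the order on $E$ does not affect the top polynomials at the levels of the $X$ variables, so we may take it to be lexicographic. We identify $x_i$ in Definition 2.2 with $z_i=x_{t,i}$. A *stuffed ideal of $J_*$* is an ideal with variety $V$ that is stuffed at the levels of all the $X$ variables.

### 5.1 Existence of the locators

**Theorem 5.1.** *Let $C=C^\perp(I,L)$ be an affine-variety code with $d\ge3$.*

*i) The ideal $J_*$ has a stuffed ideal.*

*ii) Every stuffed ideal of $J_*$ has a Gröbner basis containing a set of multi-dimensional general error locator polynomials for $C$. So does $J_*$ itself.*

*iii) There is an ideal $\widetilde J\subset J_*$ with the same variety whose reduced Gröbner basis contains such a set.*

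*Proof.* By Lemma 2.1, for $0\le i\le m$,
$$V_i=\{(\mathbf s,A^{(i)})\mid \mathbf s\text{ correctable},\ A\in\Lambda(\mathbf s)\}.$$
So the set (1) is the fibre $F(\mathbf s,A^{(i-1)})$. It has at most $t$ elements and lies in $\hat\pi_i(Z)$, whence $\eta_i\le t_i$. Definition 2.2 therefore asks for polynomials $\mathcal L_i\in R_i$, monic of degree $t_i$ in $z_i$, whose set of roots at each $Q\in V_{i-1}$ is $F(Q)$.

i) Apply Theorem 4.2 with $\delta_k=\eta_k$ for all $k$.

ii) Let $H$ be a stuffed ideal of $J_*$, with top polynomial $f_i$ at level $i$. Put
$$\mathcal L_i=f_i\cdot g_{i,1}^{\,t_i-\eta_i}\in H.$$
This is monic of degree $t_i$ in $z_i$. At $Q\in V_{i-1}$ the roots of $f_i$ are the elements of $F(Q)$, and the root of $g_{i,1}$ is one of them. So the $\mathcal L_i$ are locators.

For $H=J_*$ take $\mathcal L_i=g_{i,t_i}$. These are locators by Lemma 3.1, and they lie in $J_*=\mathcal I(V)$ because they vanish on $V$. In both cases $\mathrm{GB}(H)\cup\{\mathcal L_1,\dots,\mathcal L_m\}$ is a Gröbner basis of $H$.

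iii) Apply Theorem 4.2 with $\delta_i=t_i$ for $i\le m$ and $\delta_k=\eta_k$ for $k>m$. The first $m$ top polynomials of $\widetilde J$ are locators, and $\widetilde J\subset\mathcal I(V)=J_*$. ∎

**Remark 5.2.** The proof in [10] takes $\eta_i=t_i$ for all $i\le m$. When this holds, the ideals built in i) and iii) coincide, and for a stuffed ideal the basis in ii) is the reduced one. Moreover, by Proposition 3.2 we may then replace the first $m$ top polynomials in $\mathrm{GB}(J_*)$ by the $g_{i,t_i}$ and obtain a *minimal* Gröbner basis of $J_*$ containing locators. The equality can fail, however (Example 6.3), and Theorem 5.1 does not assume it.

### 5.2 The stratification of the decoding ideal

It remains to examine the stratification clause of the theorem in [10]. For $1\le j\le t$ and $Q=(\mathbf s,A_t,\dots,A_{j+1})\in V_{m(t-j)}$, put
$$\Phi_j(Q)=\{A\in\mathbb F_q^m\mid (Q,A)\in V_{m(t-j+1)}\}.$$
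In the language of [10], an ideal with variety $V$ is **multi-stratified** if $\max_Q|\Phi_j(Q)|=j$ for every $j$. It is **strongly multi-stratified** if, for every $j$, the sets $\Phi_j(Q)$ are exactly the non-empty subsets of $\bigcup_Q\Phi_j(Q)$ with at most $j$ elements.

**Proposition 5.3.** *The sets $\Phi_j(Q)$ are exactly the subsets $Y\subset Z$ such that either $|Y|=j$, or $|Y|<j$ and $P_0\in Y$. Consequently, for every ideal $H$ with variety $V$:*

*a) every subset of $\mathcal V(I)$ with at most $j$ elements has the form $\Phi_j(Q)\setminus\{P_0\}$;*

*b) $H$ is multi-stratified and weakly stratified in the $X$ variables;*

*c) $H$ is strongly multi-stratified if and only if $t=1$.*

*Proof.* By Lemma 2.1, $\Phi_j(Q)$ is the set underlying the $j$ entries of $\Lambda(\mathbf s)$ that remain after removing $A_t,\dots,A_{j+1}$. Only $P_0$ can be repeated, so this set has the stated form. Conversely, given such a $Y$, take the syndrome of an error with locations $Y\setminus\{P_0\}$, and put $A_t=\dots=A_{j+1}=P_0$. Then $\Phi_j(Q)=Y$.

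Part a) follows at once. So does the first half of b), since $|Z|>n\ge d>t$.

For the second half of b), suppose that a fibre at the level of $x_{j,i}$ has $l\ge2$ elements. They are the $i$-th coordinates of points $B_1,\dots,B_l$ of some $\Phi_j(Q)$, all with the same truncation $u\in\mathbb F_q^{i-1}$. In particular $l\le j$. So each set $Y_h=\{P_0,B_1,\dots,B_h\}$, $0\le h<l$, equals $\Phi_j(Q_h)$ for some $Q_h$.

Count the distinct $i$-th coordinates of the points of $Y_h$ with truncation $u$. The count is at most $1$ for $h=0$, is at least $l-1$ for $h=l-1$, and grows by at most $1$ at each step. Hence it takes all the values $1,\dots,l-1$. When positive, it equals $|F(Q_h,u)|$. This proves b).

For c), note that $\bigcup_Q\Phi_j(Q)=Z$. If $t=1$, every singleton occurs, as required. If $t\ge2$, the set $\{P_1\}$ is not of the form $\Phi_t(Q)$. ∎

Thus the clause in [10] fails for $t\ge2$ because a single error at $P_1$ gives the set $\{P_1,P_0\}$ and not $\{P_1\}$. By a), it becomes true once the ghost point is disregarded. Its role in [10] is to deduce weak stratification, which holds by b).

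## 6. Examples

**Example 6.1.** Let $V=\{(0,0),(1,0),(1,1)\}$, with coordinates $s<z$. Then
$$\mathrm{GB}(\mathcal I(V))=\{s^2-s,\ sz-z,\ z^2-z\},$$
and the top polynomial has the parasite root $z=1$ at $s=0$. The sequences in Lemma 3.1 are $0,0,\dots$ over $s=0$ and $0,1,1,\dots$ over $s=1$. So we may take $\lambda_1=0$ and $\lambda_2=s$. The stuffed ideal is $\langle s^2-s,\ z(z-s)\rangle$. Reducing $z(z-s)$ by $sz-z$ gives back $z^2-z$, so the parasite root is created by this reduction.

**Example 6.2.** Take the Hermitian curve $y^2+y=x^3$ over $\mathbb F_4=\{0,1,\alpha,\alpha^2\}$, with $L$ spanned by $1,x,y,x^2,xy$, so that $t=2$. Let $\mathbf s$ come from errors at $(\alpha,\alpha^2)$ and $(\alpha^2,\alpha)$. The fibres are $F(\mathbf s)=\{\alpha,\alpha^2\}$, $F(\mathbf s,\alpha)=\{\alpha^2\}$ and $F(\mathbf s,\alpha^2)=\{\alpha\}$. Formula (2) gives
$$\mathcal L_1(\mathbf s,x)=x^2+x+1,\qquad \mathcal L_2(\mathbf s,\alpha,y)=(y-\alpha^2)^2,\qquad \mathcal L_2(\mathbf s,\alpha^2,y)=(y-\alpha)^2,$$
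in agreement with the computation in Section 6 of [10].

**Example 6.3.** Over $\mathbb F_7$, let $\mathcal V(I)=\{(a,a)\mid 1\le a\le5\}$ and $P_0=(0,0)$, and let $L$ be spanned by $1,x_1,x_1^2,x_1^3$. Then $C$ is a $[5,1,5]$ code and $t=t_2=2$. The first coordinate determines the second, so $\eta_2=1<t_2$. A stuffed ideal therefore has $x_2$ as a leading term, and its reduced basis cannot contain a locator $\mathcal L_2$, whose leading term is $x_2^2$. This is why parts ii) and iii) of Theorem 5.1 are stated separately. Here one can take $\mathcal L_2=(x_2-x_1)^2$.

## 7. Conclusions and open problems

Locators exist because a correctable syndrome determines the error locations, and because functions on finite sets are polynomials. Repeating roots gives all fibres at a level the same size, counted with multiplicity, and this makes the Gröbner basis triangular.

The construction interpolates over all correctable syndromes, so it says nothing about the sparsity of the locators, which is the main practical question raised in [10]. It does leave freedom in which roots to repeat and in which interpolating polynomials to use.

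**Problem 7.1.** For Hermitian codes, can these choices be made so that the locators have a short description for all $q$ and $t$?
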